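\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}
\renewcommand{\o}{\omega}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Homogenization without coercivity]{Stochastic homogenization of one-dimensional \\ Hamilton-Jacobi equations without coercivity: \\ A dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

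\begin{abstract}
Let $H$ be a stationary ergodic Hamiltonian on the real line, which need not be convex or coercive. We give a condition under which $u_t+H(x/\ep,u_x,\o)=0$ homogenizes almost surely, and we show that it is also necessary if $H$ is Lipschitz continuous. In that case either the equation homogenizes, or the extreme growth rates of the solutions with affine data are two distinct numbers which do not depend on the slope. Hence homogenization for a single affine datum implies homogenization for all data. If $H=G(p)+V(x,\o)$, with any continuous $G$, the equation homogenizes precisely when the oscillation of $V$ does not exceed that of $G$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $H=H(x,p,\o)$ be a continuous Hamiltonian on the real line, stationary and ergodic in $x$, and for $\ep>0$ let $u^\ep$ be the viscosity solution of
\begin{equation*}
\begin{cases}
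u_t+H(x/\ep,u_x,\o)=0&\text{in }\R\times\R^+\\
u=u_0&\text{in }\R\times\{0\}.
\end{cases}
\tag{$HJ_\ep$}
\end{equation*}
We say that $(HJ_\ep)$ \emph{homogenizes} if there is a deterministic $\bar H\in C(\R)$ such that, almost surely and for every uniformly continuous $u_0$, the functions $u^\ep$ converge locally uniformly, as $\ep\to0$, to the solution of
\begin{equation*}
\begin{cases}
u_t+\bar H(u_x)=0&\text{in }\R\times\R^+\\
u=u_0&\text{in }\R\times\{0\}.
\end{cases}
\tag{$HJ$}
\end{equation*}
At a formal level $w=u^\ep_x$ satisfies a conservation law with random flux,
\begin{equation*}
w_t+[H(x/\ep,w,\o)]_x=0,\tag{$CL_\ep$}
\end{equation*}
and $\bar H$ is the flux which is observed at large scales.

Much is known when $H$ is \emph{coercive} in $p$. Convex equations homogenize in every dimension \cite{RT,S}, whereas nonconvex ones may fail to do so in the plane \cite{Z}. On the line convexity is irrelevant. This was proved by Armstrong, Tran and Yu \cite{ATY} for $H=G(p)+V(x,\o)$, and by Gao \cite{G} in general; viscous counterparts are found in \cite{D,KY,J}. In all these papers coercivity supplies gradient bounds which are uniform in time.

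Coercivity fails for saturating fluxes, for models of crystal growth \cite{GLM}, and for differential games in which neither player controls the state. The available results then concern special structures: see \cite{B,C} for periodic media, \cite{CS} for the G-equation, and \cite{CST} for fronts whose velocity changes sign. For periodic Hamiltonians $\sigma(x)m(|p|)$ with bounded $m$, it is shown in \cite{HNN} that homogenization holds under suitable conditions and fails in general. To our knowledge it was an open problem to decide which noncoercive equations homogenize in one-dimensional random media, even for $H=G(p)+V(x,\o)$.

Here we solve this problem for all Lipschitz continuous Hamiltonians and for all Hamiltonians of the form $G+V$. Let $\a$ be the infimum of the levels $\l$ at which $H(x,v',\o)=\l$ has a subsolution with stationary derivative and finite slope at infinity. Let $\b$ be the supremum of the levels at which it has a supersolution of the same kind. With no assumption on the shape or growth of $H$ we prove (Theorem \ref{thom}) that
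$$
\a\le\b\ \Rightarrow\ \text{$(HJ_\ep)$ homogenizes.}
$$
This applies, for instance, whenever
\begin{equation}\label{minimax}
\inf_{p}\,\esssup_{\o}H(0,p,\o)\le\sup_{p}\,\essinf_{\o}H(0,p,\o).
\end{equation}
Condition \eqref{minimax} covers all coercive Hamiltonians, and all fluxes which vanish at $p=0$. For $H=G+V$ it reads $\operatorname{osc}V\le\operatorname{osc}G$, and it is sharp (Corollary \ref{sep}). Gradient bounds can really be lost under \eqref{minimax} (Remark \ref{cond}), so the result cannot be obtained from the coercive theory by the usual truncation.

For Lipschitz continuous $H$ the converse holds in a strong form (Theorem \ref{tdic}). If $\a>\b$, the largest and the smallest growth rate of $-u^\ep$ are equal to $\a$ and $\b$ for \emph{every} affine datum. Thus the equation homogenizes as soon as it does so for one slope, or as soon as one of these two rates depends on the slope. When $\a>\b$ we do not describe the oscillations of $u^\ep$ any further, and we do not know whether the Lipschitz assumption can be removed from the converse.

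The main construction takes place among the derivatives $f=v'$, namely among the steady states of $(CL_\ep)$, ordered pointwise. The passage to the limit uses instead the order between solutions of $(HJ_\ep)$. The technique of using both orders, which are not equivalent, appears in \cite{BSTT} for bounded Hamiltonians independent of $x$. Given a strict subsolution, we raise its derivative as much as possible by compactly supported modifications. Either the mass gained per unit length is infinite, or we arrive at an exact solution on a higher level. In both cases all intermediate slopes are reached by subsolutions. In the second case we start again with supersolutions on a slightly lower level, and so on. Since the level keeps oscillating, the slopes cannot stay bounded, and this replaces the gradient estimates.

The crossing argument of Lemma \ref{cross} is used in \cite{ATY,G}. Ordered stationary derivatives, bridges between them, and their relation to the flat pieces of $\bar H$ are central in the work of Kosygina and Yilmaz \cite{KY} on coercive nondegenerate viscous equations; see also \cite{D}. None of the homogenization theorems quoted above enters our proofs.

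Sections \ref{notation} and \ref{preli} contain the notation and some preliminary facts. The results are stated in Section \ref{resu} and proved in Sections \ref{stair}--\ref{fail}.

\section{Notation}\label{notation}

\subsection{Random media}
Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space, and let $(\tau_z)_{z\in\R}$ be a jointly measurable, ergodic group of measure preserving maps of $\Omega$. A function $f:\R\times\Omega\to[-\infty,\infty]$ is \emph{stationary} if $f(0,\cdot)$ is measurable and $f(x,\o)=f(0,\tau_x\o)$. We write $\E f$, $\esssup f$ and $\essinf f$ for the corresponding quantities of $f(0,\cdot)$, and we usually omit the variable $\o$.

An inequality between stationary functions holds a.s.\ at $x=0$ if and only if a.s.\ it holds for a.e.\ $x$. If $f$ is stationary and $\E|f|<\infty$, by the ergodic theorem a.s.
\begin{equation}\label{birk}
\lim_{\ep\to0}\ \ep\int_{A/\ep}^{B/\ep}f\,dx=(B-A)\,\E f\qquad\text{for all }A<B.
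\end{equation}

\subsection{Relaxed limits}
We set
$$
u_*(x,t):=\liminf_{(y,s,\ep)\to(x,t,0)}u^\ep(y,s),\qquad u^*(x,t):=\limsup_{(y,s,\ep)\to(x,t,0)}u^\ep(y,s).
$$
Sub- and supersolutions are always meant in the viscosity sense.

\section{Definitions and preliminary results}\label{preli}

\subsection{The Cauchy problem}
Throughout the paper we assume that
\begin{equation*}
\begin{cases}
\text{$H(\cdot,p,\cdot)$ is stationary for every $p$; for every $R>0$, $H$ is bounded}\\
\text{and uniformly continuous in $\R\times[-R,R]$, uniformly in $\o$,}
\end{cases}
\tag{$H_1$}
\end{equation*}
and that, for some modulus of continuity $\rho$,
\begin{equation*}
|H(x,p)-H(y,p)|\le\rho\big(|x-y|(1+|p|)\big).\tag{$H_2$}
\end{equation*}
For the converse statements we need the stronger hypothesis
\begin{equation*}
|H(x,p)-H(y,q)|\le L(1+|p|)|x-y|+L|p-q|,\tag{$H_3$}
\end{equation*}
which is the usual one in the theory of differential games. The following facts are classical \cite{Ba,CIL,CL}.

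\begin{prop}\label{known}
Let $(H_1)$-$(H_2)$ hold.

\noindent $(i)$ For every uniformly continuous $u_0$, problem $(HJ_\ep)$ has a unique solution which is uniformly continuous in $\R\times[0,T]$ for all $T>0$. In this class, a subsolution and a supersolution which are ordered at $t=0$ remain ordered.

\noindent $(ii)$ If a continuous subsolution does not exceed a continuous supersolution on the boundary of a bounded rectangle, it does not exceed it inside.

\noindent $(iii)$ Let $G\in C(\R)$, let $u_0$ be Lipschitz continuous and let $u$ solve $u_t+G(u_x)=0$ with datum $u_0$. Every lower semicontinuous supersolution $w$ such that $w\ge u_0-Ct$ for some $C$ satisfies $w\ge u$. The symmetric statement holds for subsolutions.

\noindent $(iv)$ Let $(H_3)$ hold, and let $U^P$ solve $(HJ_1)$ with datum $Px$. Then $U^P$ is locally Lipschitz continuous, $|U^P_t|\le\sup|H(\cdot,P,\cdot)|$, and $U^P(x,t)-Px$ is stationary for every $t$.
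\end{prop}

\subsection{Profiles and correctors}

\begin{definition}
Let $\o$ be fixed. A function $f\in L^1_{\rm loc}(\R)$ is a \emph{$\l$-subprofile} (a \emph{$\l$-superprofile}) if its primitive $v$ is a subsolution (a supersolution) of $H(x,v')=\l$ in $\R$.
\end{definition}

Both properties are local. By the stability of viscosity solutions, they are preserved if $f$ converges in $L^1_{\rm loc}$ and $\l$ converges. They can be read off from $f$ as follows.

\begin{lem}\label{cross}
A function $f\in L^1_{\rm loc}(\R)$ is a $\l$-subprofile if and only if there is a null set $N$ such that, for all $x\le y$ in $\R\setminus N$ and all $p\in\R$,
\begin{equation}\label{sub}
f(y)\le p\le f(x)\ \Rightarrow\ H(z,p)\le\l\ \text{ for some }z\in[x,y].
\end{equation}
It is a $\l$-superprofile if and only if, in the same sense,
\begin{equation}\label{super}
f(x)\le p\le f(y)\ \Rightarrow\ H(z,p)\ge\l\ \text{ for some }z\in[x,y].
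\end{equation}
\end{lem}

\begin{proof}
We consider subprofiles, the other case being symmetric. Let $v$ be a subsolution, and let $N$ be the set where $v'$ does not exist or differs from $f$. If $p=f(x)$ or $p=f(y)$, we take $z=x$ or $z=y$. Otherwise $v(z)-pz$ attains its maximum over $[x,y]$ at an interior point, and there $H(z,p)\le\l$.

Conversely, let \eqref{sub} hold. Suppose that $v-\varphi$ has a local maximum at $x_0$, where $\varphi\in C^1$, and that $H(x_0,p)>\l$ for $p=\varphi'(x_0)$. Then $H>\l$ in $I\times[p-\eta,p+\eta]$ for some open interval $I\ni x_0$ and some $\eta>0$. Since $x_0$ is a maximum point, $I\setminus N$ contains points $x<x_0<y$ with $f(x)>p-\eta$ and $f(y)<p+\eta$. By \eqref{sub} with coinciding points, $f$ takes no value in $[p-\eta,p+\eta]$ on $I\setminus N$. Hence $f(y)<p<f(x)$, and \eqref{sub} gives a contradiction.
\end{proof}

In particular $H(x,f)\le\l$ a.e.\ for a $\l$-subprofile, and $H(x,f)\ge\l$ a.e.\ for a $\l$-superprofile.

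\begin{definition}
A stationary function $f$ is a \emph{subcorrector} at level $\l$ with \emph{slope} $\theta\in\R$ if a.s.\ it is a $\l$-subprofile and
$$
\lim_{|x|\to\infty}\frac1x\int_0^xf\,dy=\theta.
$$
\emph{Supercorrectors} are defined in the same way with superprofiles. A \emph{corrector} is both a sub- and a supercorrector at the same level.
\end{definition}

We do not require that $\E|f|<\infty$. However, if $f\le g$ are stationary and $f$ has slope $\theta$, then by \eqref{birk} $g$ has a finite slope if and only if $\E(g-f)<\infty$, and this slope is $\theta+\E(g-f)$. We set
\begin{align*}
\a&:=\inf\{\l\,|\,\text{there is a subcorrector at level $\l$}\}\in[-\infty,\infty),\\
\b&:=\sup\{\l\,|\,\text{there is a supercorrector at level $\l$}\}\in(-\infty,\infty].
\end{align*}
A constant $p$ is a subcorrector at level $\esssup H(0,p)$ and a supercorrector at level $\essinf H(0,p)$. Together with the remark after Lemma \ref{cross}, this gives
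\begin{equation}\label{bounds}
\begin{aligned}
\esssup\,\inf_pH(0,p)&\le\a\le\inf_p\,\esssup H(0,p),\\
\sup_p\,\essinf H(0,p)&\le\b\le\essinf\,\sup_pH(0,p).
\end{aligned}
\end{equation}

\section{Results}\label{resu}

\subsection{Homogenization}

\begin{theorem}\label{thom}
Let $(H_1)$-$(H_2)$ hold, and let $\a\le\b$. Then $(HJ_\ep)$ homogenizes. Moreover, $\bar H(P)=\l$ whenever there is a corrector at level $\l$ with slope $P$.
\end{theorem}

Correctors can be missing only on the flat pieces of $\bar H$:

\begin{theorem}\label{tflat}
Under the assumptions of Theorem \ref{thom}, if there is no corrector with slope $P$, then $\bar H$ is constant in a neighbourhood of $P$.
\end{theorem}

\subsection{The dichotomy}
Let $(H_3)$ hold. The extreme growth rates for the datum $Px$ are
\begin{align*}
\L^+(P)&:=\sup_{R>0}\,\limsup_{t\to\infty}\,\max_{|x|\le Rt}\frac{Px-U^P(x,t)}{t},\\
\L^-(P)&:=\inf_{R>0}\,\liminf_{t\to\infty}\,\min_{|x|\le Rt}\frac{Px-U^P(x,t)}{t}.
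\end{align*}
They are invariant under $(\tau_z)$. They are also $L$-Lipschitz continuous in $P$, since $|U^P-U^Q-(P-Q)x|\le L|P-Q|t$ by comparison. Hence a.s.\ they coincide with two deterministic functions, which we denote by the same symbols.

\begin{theorem}\label{tdic}
Let $(H_1)$ and $(H_3)$ hold. Then $\L^+(P)$ is the infimum of the levels of the subcorrectors with slope $P$, and $\L^-(P)$ is the supremum of the levels of the supercorrectors with slope $P$. Exactly one of the following cases occurs:
\begin{itemize}
\item[$(i)$] $\a\le\b$, problem $(HJ_\ep)$ homogenizes, and $\L^+=\L^-=\bar H$;
\item[$(ii)$] $\a>\b$, problem $(HJ_\ep)$ does not homogenize, and
$$
\L^+(P)=\a,\qquad\L^-(P)=\b\qquad\text{for all }P\in\R.
$$
\end{itemize}
\end{theorem}

Since $u^\ep(x,t)=\ep U^P(x/\ep,t/\ep)$ if $u_0(x)=Px$, we obtain at once:

\begin{corollary}\label{one}
Let $(H_1)$ and $(H_3)$ hold. Suppose that for some $P,\l\in\R$ the solution with datum $Px$ converges a.s.\ locally uniformly to $Px-\l t$, or that one of the functions $\L^\pm$ is not constant. Then $(HJ_\ep)$ homogenizes.
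\end{corollary}

\subsection{Explicit criteria}
The next statement follows from Theorem \ref{thom} and \eqref{bounds}.

\begin{corollary}\label{expl}
Let $(H_1)$-$(H_2)$ and \eqref{minimax} hold. Then $(HJ_\ep)$ homogenizes.
\end{corollary}

Condition \eqref{minimax} holds if $H\to\infty$ or $H\to-\infty$, uniformly in $(x,\o)$, along some sequence of values of $p$. It also holds if $H(\cdot,p_0,\cdot)$ is constant for one value $p_0$. Under convexity and growth assumptions, such \emph{pinned} Hamiltonians were studied in \cite{DK}. The theorem of \cite{G} is recovered as well: for coercive $H$ and Lipschitz data the gradients are uniformly bounded, so $H$ may be frozen for large $|p|$ in order to satisfy $(H_2)$.

\begin{corollary}\label{sep}
Let $H=G(p)+V(x,\o)$, where $G\in C(\R)$ and $V$ is stationary, bounded and uniformly continuous in $x$, uniformly in $\o$. Then $(HJ_\ep)$ homogenizes if and only if
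\begin{equation}\label{osc}
\esssup V-\essinf V\le\sup G-\inf G.
\end{equation}
If \eqref{osc} fails, then a.s., for every uniformly continuous $u_0$,
$$
u_*=u_0-(\esssup V+\inf G)\,t,\qquad u^*=u_0-(\essinf V+\sup G)\,t.
$$
\end{corollary}

The bounds \eqref{bounds} also determine $\a$ and $\b$ if $H=\sigma(x,\o)m(p)$, with $\sigma$ and $m$ positive, bounded and Lipschitz continuous. By Theorem \ref{tdic}, this equation homogenizes if and only if $\esssup\sigma\cdot\inf m\le\essinf\sigma\cdot\sup m$.

\begin{remark}\label{cond}
Let $H=\sigma(x,\o)\,p/(1+|p|)$, where $\sigma$ is stationary, bounded and Lipschitz continuous, with $\essinf\sigma=1$ and $P_c:=\E[1/(\sigma-1)]<\infty$. The equation homogenizes, since $H(x,0)=0$. For $0\le\l<1$ the function $\l/(\sigma-\l)$ is a corrector at level $\l$, and its slope tends to $P_c$ as $\l\to1$. Moreover, $\bar H$ is nondecreasing by comparison, and $\bar H\le\b\le1$. Hence $\bar H=1$ in $[P_c,\infty)$.

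For these slopes $U^P_x$ is unbounded in $\R\times\R^+$. Otherwise $-U^P_t$ would stay below a constant smaller than $1$ at the points where $\sigma$ is close to $1$. In terms of $(CL_\ep)$, mass accumulates at the bottlenecks of the medium, as in the particle systems of \cite{KF}.
\end{remark}

\begin{remark}
In general the alternative of Theorem \ref{tdic} is not decided by the four bounds in \eqref{bounds}. Let $H=\tanh(p-g(x,\o))$, where $g$ is stationary and Lipschitz continuous. If $\E|g|<\infty$, the functions $g+c$ are correctors and $\bar H(P)=\tanh(P-\E g)$.

Suppose instead that a.s.\ $x^{-1}\int_0^xg$ is unbounded from above and from below as $x\to\infty$. A subcorrector at a level below $1$ would satisfy $f\le g+C$, which is incompatible with a finite slope. Thus $\a=1$, and similarly $\b=-1$. This happens if $g$ consists of adjacent triangular bumps of slope $\pm1$, whose heights are i.i.d., symmetric and integrable, with infinite variance. The bounds \eqref{bounds} are the same for every $g$ which is unbounded from both sides.
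\end{remark}

\section{Staircases: construction of correctors}\label{stair}

\subsection{Admissible slopes}

\begin{definition}
An open interval $J$ is \emph{$\l$-subadmissible} if the following holds for a.e.\ $\o$. For every Lipschitz function $\phi$ whose derivative takes values in a compact subset of $J$, there are continuous subsolutions $\phi_\ep$ of $H(x/\ep,\phi_\ep')=\l$ in $\R$ which converge to $\phi$ locally uniformly as $\ep\to0$. \emph{Superadmissible} intervals are defined in the same way with supersolutions.
\end{definition}

The aim of this section is the following result.

\begin{prop}\label{key}
Let $f$ be a subcorrector with slope $\theta$ at some level smaller than $\l$. There exist stationary functions $f^-_\l\le f\le f^+_\l$ such that, setting $\kappa^\pm:=\E|f^\pm_\l-f|$:
\begin{itemize}
\item[$(i)$] $\kappa^\pm\in(0,\infty]$, and if $\kappa^\pm$ is finite, $f^\pm_\l$ is a corrector at level $\l$ with slope $\theta\pm\kappa^\pm$;
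\item[$(ii)$] the interval $(\theta-\kappa^-,\theta+\kappa^+)$ is $\l$-subadmissible;
\item[$(iii)$] $|f^\pm_\l-f|$ is nondecreasing in $\l$.
\end{itemize}
If $f$ is a supercorrector at some level larger than $\l$, the same is true with ``superadmissible'' in $(ii)$ and ``nonincreasing'' in $(iii)$.
\end{prop}

\subsection{Staircases in a fixed environment}
Fix $\o$, $\l$ and a $\l$-subprofile $f$. A \emph{staircase from $x$} consists of points $x=y_0<y_1<\dots<y_n$ and heights $p_1,\dots,p_n\in\R$, $n\ge1$, such that:
\begin{itemize}
\item[$(S_1)$] $H(z,p_i)<\l$ for $z\in[y_{i-1},y_i]$ and $1\le i\le n$;
\item[$(S_2)$] $H(y_i,p)<\l$ whenever $1\le i<n$ and $p_{i+1}\le p\le p_i$;
\item[$(S_3)$] the set $\{y\in(y_{n-1},y_n)\,|\,f(y)>p_n\}$ has positive measure.
\end{itemize}
So upward jumps are free, the rest of the graph lies in $\{H<\l\}$, and the last step meets the region below $f$. The three conditions persist under small changes of the points and the heights.

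For $\ell\in\N$ and $b\in(-\infty,\infty]$ we set
$$
F_{\ell,b}(x):=\max\{f(x),\,\sup p_1\}.
$$
Here the supremum is taken over the staircases from $x$ with $y_n<\min\{x+\ell,b\}$ and $\max_ip_i<\ell$, and $\sup\emptyset=-\infty$. It is a lower semicontinuous function of $x$. We also set
$$
F_\ell:=F_{\ell,\infty},\qquad F:=\lim_{\ell\to\infty}F_\ell.
$$
Observe that $f\le F_{\ell,b}\le\max\{f,\ell\}$, so $F_{\ell,b}\in L^1_{\rm loc}(\R)$, and that
\begin{equation}\label{loc}
F_{\ell,b}=F_\ell\ \text{ in }(-\infty,b-\ell],\qquad F_{\ell,b}=f\ \text{ in }[b,\infty).
\end{equation}

\begin{lem}\label{lsub}
Let $-\infty\le a\le b$. The function $g_{a,b}$ which equals $f$ for $x<a$ and $F_{\ell,b}$ for $x\ge a$ is a $\l$-subprofile. In particular, so is $F_\ell$.
\end{lem}

\begin{proof}
We check \eqref{sub} for $g:=g_{a,b}$, using the null set $N$ of $f$. Let $x\le y$ lie outside $N$, and let $g(y)\le p\le g(x)$. If $g(x)=f(x)$, then $f(y)\le p\le f(x)$, and \eqref{sub} for $f$ applies. So let $g(x)>f(x)$; then $x\ge a$. If $p=g(x)$, we have $H(x,p)\le\l$ by $(S_1)$ and continuity.

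If $p<g(x)$, choose one of the staircases which define $F_{\ell,b}(x)$, with $p_1>p$. Suppose that $p_{i+1}\le p$ for some $i<n$ with $y_i\le y$. For the first such $i$ we have $p_{i+1}\le p<p_i$, and $z=y_i$ works by $(S_2)$. Hence we may assume that
\begin{equation}\label{above}
p_j>p\qquad\text{whenever }y_{j-1}\le y.
\end{equation}
By $(S_3)$ there is $y'\in(y_{n-1},y_n)\setminus N$ such that $f(y')>p_n$ and $\{f>p_n\}\cap(y',y_n)$ has positive measure. If $y<y'$, the part of the staircase to the right of $y$ is one of those which define $F_{\ell,b}(y)$. Then \eqref{above} gives $g(y)>p$, a contradiction. Thus $y'\le y$, and $f(y)\le p<p_n<f(y')$. Now \eqref{sub} for $f$ in $[y',y]$ provides $z$.
\end{proof}

\begin{lem}\label{lsuper}
If $F\in L^1_{\rm loc}(\R)$, then $F$ is both a $\l$-subprofile and a $\l$-superprofile.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lsub}, since $F_\ell\to F$ in $L^1_{\rm loc}$. To check \eqref{super}, let $x\le y$, where $y$ is a Lebesgue point of $f$, and let $F(x)\le p\le F(y)$. Suppose that $H(\cdot,p)<\l$ in $[x,y]$. Then, for some $\eta>0$,
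$$
H<\l\quad\text{in }[x,y+\eta]\times[p-\eta,p+\eta].
$$
Since $F(y)>p-\eta$, one of the following cases occurs.

\noindent $(a)$ $f(y)>p-\eta$. Then $\{f>p-\eta\}\cap(y',y+\eta)$ has positive measure for some $y'\in(y,y+\eta)$. The points $x,y',y+\eta$ and the heights $p+\eta,p-\eta$ form a staircase from $x$.

\noindent $(b)$ There is a staircase from $y$ with $p_1>p-\eta$. Choose $y<y'<y''<y+\eta$, with $y''$ so close to $y$ that the same heights give a staircase from $y''$. In front of it put a step of height $p+\eta$ on $[x,y']$ and a step of height $p-\eta$ on $[y',y'']$. The jump at $y''$ is upward, so we obtain a staircase from $x$.

In both cases $F(x)\ge p+\eta$, which is absurd.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We perform the above construction for every $\o$, and set $f^+_\l:=F$. In the suprema it suffices to use rational values of $y_i-x$ and $p_i$. Therefore $F_\ell$ and $F$ are measurable and stationary.

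To define $f^-_\l$, we apply the same construction to the Hamiltonian $H(-x,-p)$ and its subcorrector $-f(-x)$, and we reflect back. Whatever is shown for $f^+_\l$ thus has a counterpart for $f^-_\l$. The statement about supercorrectors follows from that about subcorrectors if $H$, $f$, $\l$ are replaced by $-H(x,-p)$, $-f$, $-\l$.

Claim $(iii)$ holds because a staircase for $\l$ is a staircase for every larger level. If $\kappa^+<\infty$, a.s.\ $F$ is locally integrable and has slope $\theta+\kappa^+$. By Lemma \ref{lsuper} it is a corrector at level $\l$. Since $H(x,F)=\l>H(x,f)$ a.e., we have $\kappa^+>0$. This proves $(i)$.

To prove $(ii)$, fix rational numbers $0<k^\pm<\kappa^\pm$. We claim that a.s., given $A<B$ and
$$
-k^-(B-A)\le M\le k^+(B-A),
$$
for all small $\ep$ there is a $\l$-subprofile $g$ such that
\begin{equation}\label{block}
\begin{cases}
\text{$g=f$ outside a compact subset of $(A/\ep,B/\ep)$,}\\
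\text{$g-f$ does not change sign, and }\ \ep\int_\R(g-f)\,dx=M.
\end{cases}
\end{equation}
By reflection we may assume that $M\ge0$. By monotone convergence there is $\ell$ such that $\E\min\{F_\ell-f,\ell\}>k^+$. Set $b:=B/\ep-1$. The quantity $\ep\int(g_{a,b}-f)\,dx$ is finite and continuous in $a\in[A/\ep+1,b]$, and it vanishes at $a=b$. By \eqref{loc} and \eqref{birk}, for small $\ep$ it exceeds $k^+(B-A)$ at $a=A/\ep+1$. Hence it equals $M$ for some $a$, and the claim follows from Lemma \ref{lsub}.

Now let $\theta-k^-\le\phi'\le\theta+k^+$. Given $n\in\N$, divide $[-n,n]$ into intervals $[A,B]$ of length $1/n$. In each of them apply \eqref{block}, with $M$ equal to the increment of $\phi(x)-\theta x$ over $[A,B]$. These modifications of $f$ have disjoint compact supports. Performing all of them we therefore obtain a $\l$-subprofile $g$, and
$$
\phi_\ep(x):=\phi(0)+\ep\int_0^{x/\ep}g\,dy
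$$
is a subsolution of $H(x/\ep,\phi_\ep')=\l$. The function $\phi_\ep(x)-\ep\int_0^{x/\ep}f\,dy$ agrees with $\phi(x)-\theta x$ at the nodes, and it is monotone between consecutive nodes. Moreover, $\ep\int_0^{x/\ep}f\,dy\to\theta x$ locally uniformly. It follows that
$$
\limsup_{\ep\to0}\,\max_{[-n,n]}|\phi_\ep-\phi|\le\frac{2\max\{k^-,k^+\}}{n}.
$$
Letting $n=n(\ep)\to\infty$ slowly enough, we obtain $(ii)$. \hfill$\square$

\section{Homogenization: proofs of Theorems \ref{thom} and \ref{tflat}}\label{homo}

\subsection{Upper and lower effective Hamiltonians}
In this subsection $\a$ and $\b$ are arbitrary. We define
\begin{align*}
H^+(P)&:=\inf\{\l\,|\,\text{$P$ belongs to a $\l$-subadmissible interval}\},\\
H^-(P)&:=\sup\{\l\,|\,\text{$P$ belongs to a $\l$-superadmissible interval}\}.
\end{align*}
A bounded interval is $\l$-subadmissible for large $\l$, as the choice $\phi_\ep=\phi$ shows. Since the intervals are open, $H^+$ is upper semicontinuous and locally bounded from above. Likewise, $H^-$ is lower semicontinuous and locally bounded from below. By Proposition \ref{key}$(ii)$,
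\begin{equation}\label{lev}
\begin{aligned}
&H^+(P)\le\l\quad\text{if there is a subcorrector at level $\l$ with slope $P$,}\\
&H^-(P)\ge\l\quad\text{if there is a supercorrector at level $\l$ with slope $P$.}
\end{aligned}
\end{equation}
We fix a set $\Omega_0$ of full measure on which the approximation property holds for all admissible intervals with rational endpoints and rational level.

\begin{lem}\label{test}
Let $\o\in\Omega_0$, let $u_0$ be uniformly continuous, and let $u$ solve $u_t+G(u_x)=0$ with datum $u_0$, where $G\in C(\R)$. If $G\ge H^+$, then $u_*\ge u$. If $G\le H^-$, then $u^*\le u$.
\end{lem}

\begin{proof}
We prove the first claim by the perturbed test function method \cite{E}; the second is symmetric. By comparison, the solutions depend on the datum in a nonexpansive way in the uniform norm. So we may assume that $u_0$ is Lipschitz continuous, and then $|u^\ep-u_0|\le Ct$. By Proposition \ref{known}$(iii)$ it suffices to show that $u_*$ is a supersolution.

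Let $u_*-\varphi$ have a local minimum at $(x_0,t_0)$, $t_0>0$, and let $P$ and $q$ be the values of $\varphi_x$ and $\varphi_t$ at this point. Suppose that $q+H^+(P)<0$. Then $P$ lies in a $\l$-subadmissible interval $J$ with rational endpoints, for some rational $\l<-q$. Choose $\eta>0$ such that $P\pm\eta\in J$ and $q+\eta\le-\l$, and set
\begin{align*}
\phi(x)&:=u_*(x_0,t_0)+P(x-x_0)-\eta|x-x_0|,\\
\chi(t)&:=q(t-t_0)-\eta|t-t_0|.
\end{align*}
On the boundary of a small square $Q$ centred at $(x_0,t_0)$ we have $u_*\ge\phi+\chi+2\delta$ for some $\delta>0$. Let $\phi_\ep\to\phi$ be subsolutions at level $\l$. Since $\chi'\le-\l$, the function $\phi_\ep(x)+\chi(t)$ is a subsolution of the equation in $(HJ_\ep)$. For small $\ep$ we have $u^\ep\ge\phi_\ep+\chi+\delta$ on $\partial Q$, hence in $Q$ by Proposition \ref{known}$(ii)$. Letting $\ep\to0$ we get $u_*(x_0,t_0)\ge u_*(x_0,t_0)+\delta$, a contradiction.
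\end{proof}

By semicontinuity, for each number $\l>H^+(P)$ there is a continuous $G\ge H^+$ with $G(P)=\l$, and similarly for $H^-$. Therefore, if $u_0(x)=Px$,
\begin{equation}\label{aff}
Px-H^+(P)\,t\le u_*\le u^*\le Px-H^-(P)\,t.
\end{equation}
In particular $H^-\le H^+$, and both functions are finite.

\subsection{Proof of Theorem \ref{thom}}
We claim that $H^-=H^+$. Otherwise there are $P$, $\l$ and $\l'$ such that
\begin{equation}\label{gap}
H^-(P)<\l<\l'<H^+(P).
\end{equation}
Since $\a\le\b$, either $\l'>\a$ or $\l<\b$. So there is a subcorrector at a level smaller than $\l'$, or a supercorrector at a level larger than $\l$. Call it $f_0$, and let $\theta_0$ be its slope. We assume that $f_0$ is a subcorrector and that $\theta_0\le P$, the other three cases being symmetric.

Apply Proposition \ref{key} to $f_0$ at level $\l'$. By \eqref{gap}, $P$ lies in no $\l'$-subadmissible interval, so $\theta_0+\kappa^+\le P$. Thus we obtain a corrector $f_1\ge f_0$ at level $\l'$ with slope $\theta_1\le P$.

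Now $f_1$ is a supercorrector at a level larger than $\l$, and $P$ lies in no $\l$-superadmissible interval. Applying Proposition \ref{key} to $f_1$ at level $\l$, we obtain a corrector $f_2\ge f_1$ at level $\l$ with slope $\theta_2\le P$.

Repeating these two steps, we get an increasing sequence $\{f_k\}$ such that $\E(f_k-f_0)\le P-\theta_0$ and, a.s.,
$$
H(0,f_k(0))=\l'\ \text{ for odd $k$},\qquad H(0,f_k(0))=\l\ \text{ for even $k\ge2$}.
$$
By monotone convergence $f_k(0)$ has a finite limit a.s., and the continuity of $H$ gives $\l=\l'$. This contradiction proves the claim.

The function $\bar H:=H^+=H^-$ is both upper and lower semicontinuous. By Lemma \ref{test} with $G=\bar H$, in $\Omega_0$ we have $u^*\le u\le u_*$, where $u$ solves $(HJ)$. Hence $u^\ep\to u$ locally uniformly. The last statement of the theorem follows from \eqref{lev}. \hfill$\square$

\subsection{Proof of Theorem \ref{tflat}}
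Suppose first that there are no correctors at all. Then $\kappa^\pm=\infty$ in every application of Proposition \ref{key}. Hence $\R$ is $\l$-subadmissible for all $\l>\a$ and $\l$-superadmissible for all $\l<\b$. It follows that $\b\le\bar H\le\a\le\b$, so $\bar H$ is constant.

Otherwise, by symmetry, we may assume that there is a corrector $f_1$ with slope $\theta_1<P$. We shall use the following fact: a monotone sequence of correctors with bounded slopes converges to a corrector, and the slopes converge to its slope. In fact, the sequence converges a.s.\ in $L^1_{\rm loc}$ and at $x=0$, so the levels $H(0,f_k(0))$ converge too.

Given $f_k$, let $s_k$ be the supremum of the slopes, not exceeding $P$, of the correctors $g\ge f_k$. Choose a corrector $f_{k+1}\ge f_k$ with slope in $[s_k-1/k,P]$. The limit $f$ of this sequence is a corrector, at some level $\mu$ and with slope $\theta\le P$. By assumption $\theta<P$. By construction, no corrector $g\ge f$ has its slope in $(\theta,P]$.

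Apply Proposition \ref{key} to $f$ at a level $\l>\mu$. By $(i)$ we have $\theta+\kappa^+>P$, and by $(iii)$ the functions $f_\l^+$ decrease as $\l\downarrow\mu$. If $\theta+\kappa^+$ tended to $P$, their limit would be a corrector with slope $P$. Hence there is $P'>P$ such that $(\theta,P')$ is $\l$-subadmissible for all $\l>\mu$, and $\bar H\le\mu$ near $P$. Using the levels $\l<\mu$ we find in the same way that $\bar H\ge\mu$ near $P$. \hfill$\square$

\section{Failure of homogenization: proofs}\label{fail}

\begin{lem}\label{trap}
Let $(H_1)$-$(H_2)$ hold, and let $\a>\b$. Then $H^+\le\a$ and $H^-\ge\b$ in $\R$.
\end{lem}

\begin{proof}
Let $\l>\a$, and apply Proposition \ref{key} to a subcorrector at a smaller level. Since $\l>\b$, there is no corrector at level $\l$. Hence $\kappa^\pm=\infty$, and $\R$ is $\l$-subadmissible. The second inequality is symmetric.
\end{proof}

The next lemma turns a bound on the growth rate into a stationary subsolution.

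\begin{lem}\label{conv}
Let $(H_1)$ and $(H_3)$ hold. There is a subcorrector with slope $P$ at every level larger than $\L^+(P)$, and a supercorrector with slope $P$ at every level smaller than $\L^-(P)$.
\end{lem}

\begin{proof}
By symmetry we only prove the first statement. Fix $\mu>\L^+(P)$, $0<\delta<\mu-\L^+(P)$ and $\eta>0$. The function
$$
W(x,t):=U^P(x,t)-Px+\mu t
$$
is stationary for each $t$, vanishes at $t=0$, and solves $W_t+H(x,P+W_x)=\mu$. Moreover, $|W_t|\le K:=|\mu|+\sup|H(\cdot,P,\cdot)|$.

We work on the invariant set of full measure where $\L^+(P)$ takes its deterministic value. For every $R>0$ there is $t_R=t_R(\o)$ such that $W(x,t)\ge\delta t$ if $t\ge t_R$ and $|x|\le Rt$. Hence
$$
T_0(x):=\min\{s\ge0\,|\,W(x,t)\ge\delta t\text{ for all }t\ge s\}\le t_R+\frac{|x|}{R}.
$$
Set
$$
T(x):=1+\sup_{y\in\R}\,\{T_0(y)-\eta|x-y|\},\qquad w(x):=\max_{0\le t\le T(x)}W(x,t).
$$
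Since $T_0$ is lower semicontinuous, the supremum may be restricted to rational $y$. Thus $T$ and $w$ are measurable and stationary. The function $T$ is $\eta$-Lipschitz continuous, and $T(x)\le1+t_R+|x|/R$ for all $R\ge1/\eta$. Since $T\ge\max\{T_0,1\}$,
$$
0<\delta T(x)\le w(x)\le KT(x)=o(|x|)\qquad\text{as }|x|\to\infty.
$$
By Proposition \ref{known}$(iv)$, $w$ is locally Lipschitz continuous. Hence $f:=P+w'$, where $w'$ is defined everywhere as the upper right derivative, is stationary and has slope $P$.

Let $w-\varphi$ have a local maximum at $x_0$, where $\varphi\in C^1$, and let $w(x_0)=W(x_0,t_0)$ with $t_0\le T(x_0)$. Then $t_0>0$, because $w(x_0)>0$. Since $T(x)\ge t_0-\eta|x-x_0|$, for all $(x,t)$ we have
$$
W(x,t)\le w(x)+K[t-T(x)]_+\le w(x)+\psi(x,t),
$$
where
$$
\psi(x,t):=K\big[t-t_0+\eta|x-x_0|\big]_+.
$$
Therefore $W-\varphi-\psi$ has a local maximum at $(x_0,t_0)$. We make it strict by subtracting $|x-x_0|^2+|t-t_0|^2$, and we replace $\psi$ by its mollifications $\psi_j$. These satisfy $\partial_t\psi_j\ge0$ and $|\partial_x\psi_j|\le K\eta$. There are local maximum points of the resulting functions which converge to $(x_0,t_0)$. Writing the subsolution inequality for $W$ at these points and using $(H_3)$, in the limit we obtain
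$$
H(x_0,P+\varphi'(x_0))\le\mu+LK\eta.
$$
So $f$ is a subcorrector at level $\mu+LK\eta$. Since $\mu>\L^+(P)$ and $\eta>0$ are arbitrary, the proof is complete.
\end{proof}

\noindent{\em Proof of Theorem \ref{tdic}.}
Let $\l^+(P)$ be the infimum of the levels of the subcorrectors with slope $P$. Using successively \eqref{aff} at $t=1$, \eqref{lev} and Lemma \ref{conv}, we find that
$$
\L^+(P)\le H^+(P)\le\l^+(P)\le\L^+(P).
$$
Thus these three numbers coincide, and in particular $\L^+\ge\a$. In the same way $\L^-(P)=H^-(P)$ is the supremum of the levels of the supercorrectors with slope $P$, and $\L^-\le\b$.

If $\a\le\b$, case $(i)$ follows from Theorem \ref{thom}. If $\a>\b$, Lemma \ref{trap} gives $\L^+\equiv\a$ and $\L^-\equiv\b$. Homogenization is then impossible, since it would imply that $\L^+=\L^-$. \hfill$\square$

\medskip

\noindent{\em Proof of Corollary \ref{sep}.}
Assumptions $(H_1)$-$(H_2)$ hold, and by \eqref{bounds}
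$$
\a=\esssup V+\inf G,\qquad\b=\essinf V+\sup G.
$$
Hence \eqref{osc} is equivalent to $\a\le\b$, and in this case Theorem \ref{thom} applies.

Let $\a>\b$. By Lemmas \ref{trap} and \ref{test}, $u_*\ge u_0-\a t$. On the other hand,
$$
u^\ep(x,t)\le u_0(x)-\big(V(x/\ep)+\inf G\big)\,t,
$$
because the right-hand side is a uniformly continuous supersolution in each strip $\R\times[0,T]$. Let $\eta>0$. By \eqref{birk}, a.s.\ every open interval contains, for all small $\ep$, a point where $V(x/\ep)>\esssup V-\eta$. Thus $u_*=u_0-\a t$, and similarly $u^*=u_0-\b t$. Since these functions differ for $t>0$, problem $(HJ_\ep)$ does not homogenize. \hfill$\square$

\end{document}
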